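\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Gm}{\Gamma}
\newcommand{\lb}{\lambda}
\newcommand{\vi}{\varphi}
\newcommand{\ro}{\varrho}
\newcommand{\om}{\omega}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\Large\bf The Cauchy singular operator in Morrey spaces:\\[1mm]
arbitrary curves and arbitrary matrix weights}
\end{center}
\begin{center}
Claude\\
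Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an explicit criterion for the boundedness of the Cauchy singular operator $S_\Gm$ in the Morrey space $\cL^{p,\lb}(\Gm,\ro)$, $1<p<\infty$, $0\le\lb<1$, where $\Gm$ is any simple rectifiable curve and $\ro$ is any scalar or matrix weight. The role of the nodes of the weight is taken by the dyadic arcs on which a truncated Muckenhoupt condition fails. For radial type weights it follows that N.~Samko's index condition, together with the Carleson condition on the curve, is necessary and sufficient. For the weights $\dist(t,E)^\alpha$ we find the exact range of $\alpha$ for every closed set $E$ of Assouad dimension less than one. We also determine the role of the arc-chord condition.
\end{abstract}

\section{Introduction}

The action of maximal and singular operators in non-weighted Morrey spaces is classical, see \cite{CF}, \cite{Pe}. Singular integral equations and their systems call for weighted estimates of the operator
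\[
S_\Gm f(t)=\frac1\pi\int_\Gm\frac{f(\tau)\,d\tau}{\tau-t}.
\]
In Lebesgue spaces the admissible curves and scalar weights are described by the conditions of Carleson and Muckenhoupt, see \cite{HMW}, \cite{D}, \cite{BK}. For matrix weights we refer to \cite{TV}, \cite{V}.

The weighted theory in Morrey spaces was started by N.~Samko \cite{S1}, who considered the weights
\begin{equation}\label{radial}
\ro(t)=\prod_{k=1}^N\vi_k(|t-t_k|),\qquad t_k\in\Gm .
\end{equation}
In her main theorem $\Gm$ satisfies the arc-chord condition. The functions $\vi_k$ become almost increasing after multiplication by a power and satisfy a Lipschitz type condition, denoted $\mathbf V_{++}\cup\mathbf V_{-+}$. The operator is then bounded if the Matuszewska--Orlicz indices satisfy
\begin{equation}\label{index}
\frac{\lb-1}p<m(\vi_k)\le M(\vi_k)<\frac\lb p+\frac1{p'},\qquad k=1,\dots,N.
\end{equation}
Necessity was obtained for power weights on curves smooth near the nodes $t_k$. Later sufficient conditions for radial weights, on quasi-metric measure spaces, are in \cite{S3}.

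The problem of describing all admissible weights is discussed in \cite{S2}. It has been studied mainly in the Euclidean setting. Tanaka \cite{T} found a necessary condition of Muckenhoupt type for the maximal operator. Nakamura and Sawano \cite{NS} showed that this condition and an integral condition are necessary for the Riesz transforms. Their converse assumes the boundedness of the maximal operator. Duoandikoetxea and Rosenthal \cite{DR} obtained sufficient conditions for weights which are locally in $A_p$ away from a point. See also \cite{L2}, \cite{L3}, and \cite{N} for matrix weighted Morrey spaces. In these papers the necessary and the sufficient conditions on a general weight do not meet, except for local Morrey spaces and their lacunary versions.

We solve the problem for $S_\Gm$ on every simple rectifiable curve and for every matrix weight (Theorem \ref{main}). Let us describe the answer for a positive scalar weight. Put $\theta=(1-\lb)/p$, and let $\ro_J$ be the $L^p$-mean of $\ro$ over an arc $J$. Call a dyadic arc $J$ \emph{nodal} if
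\[
\frac1{|J|}\int_J\min\big\{(\ro_J/\ro)^{p'},h\big\}\,d\mu>K .
\]
Then $S_\Gm$ is bounded if and only if $\Gm$ is a Carleson curve, $\ro^p\in A_{p+1}(\Gm)$ and, for some $K$ and all $h$, the three sums
\[
\sum_{J\supseteq I}\frac{\ro_I}{\ro_J}\Big(\frac{|I|}{|J|}\Big)^{\theta},\qquad
\sum_{\text{nodal }J\subseteq I}\frac{\ro_I}{\ro_J}\Big(\frac{|J|}{|I|}\Big)^{1-\theta},\qquad
\sum_{\text{nodal }J\subseteq I}\Big(\frac{|J|}{|I|}\Big)^{\lb}
\]
are bounded uniformly over the dyadic arcs $I$. The first two are Zygmund type conditions, corresponding to the two sides of \eqref{index}. The third limits the number of nodes. No auxiliary weight, test function or predual norm is involved.

For the weights \eqref{radial} this removes the arc-chord and Lipschitz type conditions and proves the necessity of \eqref{index}, endpoints included. For a closed set $E$ of nodes with Assouad dimension $d<1$ on a Carleson curve, the weight $\dist(t,E)^\alpha$ turns out to be admissible exactly when
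\begin{equation}\label{range}
\kappa<\alpha<\kappa+1-d,\qquad \kappa=\frac{\max\{\lb,d\}-1}{p}.
\end{equation}
Thus the shift of the Muckenhoupt range by $\lb/p$, found in \cite{S1} for finite sets, becomes a shift by $(\lb-d)_+/p$.

Several tools are borrowed. Treating a matrix weight as a family of norms follows \cite{V}. Packing conditions on exceptional cubes come from \cite{DS}. The commutator in Lemma \ref{avg} is a known device, see for instance \cite{KS}. Lemma \ref{gehring} is a truncated and stopped form of Gehring's lemma \cite{G}. Lemma \ref{sparse} is a form of convex body domination \cite{NPTV}, proved by the method of \cite{L1}; see \cite{CMN} for homogeneous spaces. For scalar weights in the Euclidean setting, the necessity of $A_{p+1}$ and of the first sum condition is in \cite{NS}.

Section \ref{prelim} contains notation and the quoted results. The necessary conditions are derived in Section \ref{nec}. Sections \ref{between} and \ref{pointwise} prepare the proof of sufficiency, which is completed in Section \ref{criterion}. Section \ref{appl} deals with radial type weights.

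\section{Preliminaries}\label{prelim}

\subsection{Morrey spaces on curves}

Throughout, $1<p<\infty$, $0\le\lb<1$ and
\[
\theta=\frac{1-\lb}p,\qquad\text{so that}\qquad 1-\theta=\frac\lb p+\frac1{p'} .
\]
The curve $\Gm=\{t(s):0\le s\le\ell\}$, $\ell<\infty$, is simple, open or closed, and parametrized by the arc length $\mu$. We write $|G|=\mu(G)$ and $\av F_G=|G|^{-1}\int_GF\,d\mu$, and usually omit $d\mu$. The sets $\Gm(t,r)=\{\tau\in\Gm:|\tau-t|<r\}$, $t\in\Gm$, are called \emph{portions}. For $r\le\ell$ we have $|\Gm(t,r)|\ge r$, and larger radii give the whole curve. We call $\Gm$ a \emph{Carleson curve} if $|\Gm(t,r)|\le Cr$ for all $t,r$. Put
\[
\|F\|_{p,\lb}=\sup_{t\in\Gm,\,r>0}\Big(\frac1{r^\lb}\int_{\Gm(t,r)}|F|^p\Big)^{1/p}.
\]

A \emph{weight} is a measurable $n\times n$ matrix function $\ro$, invertible almost everywhere. The space $\cL^{p,\lb}(\Gm,\ro)$ consists of the measurable $f:\Gm\to\mathbb C^n$ with
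\[
\|f\|:=\big\|\,|\ro f|\,\big\|_{p,\lb}<\infty .
\]
We say that $S_\Gm$ is \emph{bounded} if $\|S_\Gm f\|\le C\|f\|$ for all integrable $f$ in this space. The least such $C$ is $\|S_\Gm\|$. Constants $C,c$ may depend on $p,\lb,n,\Gm,\ro$, but not on the arcs and functions considered.

\subsection{Dyadic arcs}

Let $\cD$ consist of $\Gm$ and the arcs obtained by repeated bisection of the parameter interval. The letters $I,J,P,Q$ denote such arcs. If $t_I$ is the midpoint of $I$, then $I\subset\Gm(t_I,|I|)$. Put $\widehat I=\Gm(t_I,2|I|)$. Then $J\subseteq I$ implies $\widehat J\subseteq\widehat I$.

We call $I$ and $J$ \emph{neighbours}, $I\sim J$, if $|I|=|J|$ and the distance between them in the plane is at most $2|I|$. The neighbours of $I$ cover $\widehat I$, and the parents of neighbours are neighbours.

Let $\Gm$ be a Carleson curve. The dyadic arcs of length $x$ meeting $\Gm(t,r)$ lie in $\Gm(t,r+x)$, so there are at most $C(1+r/x)$ of them. Hence the number of neighbours of an arc is bounded, and
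\begin{equation}\label{dyadic}
c\|F\|_{p,\lb}^p\le\sup_{I\in\cD}\frac1{|I|^\lb}\int_I|F|^p\le\|F\|_{p,\lb}^p,
\qquad \|\chi_G\|_{p,\lb}\le C|G|^\theta .
\end{equation}

\begin{remark}
By \eqref{dyadic}, the space $\cL_*^{p,\lb}(\Gm)$ of \cite{S1}, defined by arcs instead of portions, coincides with $\cL^{p,\lb}(\Gm)$ on every Carleson curve. So it needs no separate treatment.
\end{remark}

A family $\cF\subset\cD$ is \emph{$\gamma$-packed} if
\[
\Pi_\gamma(\cF):=\sup_{I\in\cD}\frac1{|I|^{\gamma}}\sum_{J\in\cF,\,J\subseteq I}|J|^\gamma<\infty .
\]

\subsection{Known results}

We use the following facts.

1) For $f\in L^1(\Gm)$ the principal value $S_\Gm f$ exists almost everywhere \cite[Ch.~8]{To}. Also, $\sup_r|\Gm(t,r)|/r<\infty$ for almost all $t$ \cite[Ch.~6]{Ma}.

2) On a Carleson curve the sublinear operator
\begin{equation}\label{T}
Tg(t)=\sup_{r>0}\Big|\int_{\Gm\setminus\Gm(t,r)}\frac{g(\tau)\,d\tau}{\tau-t}\Big|
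+\sup_{r>0}\frac1r\int_{\Gm(t,r)}|g|
\end{equation}
is of weak type $(1,1)$. This is David's theorem \cite{D} combined with Calder\'on--Zygmund theory \cite[Ch.~2]{To}.

3) If $\av w_G\av{w^{-1/p}}_G^p\le A$ for all intervals $G\subset[0,\ell]$, that is, $w\in A_{p+1}$, then $\av{w^{1+\varepsilon}}_G\le C\av w_G^{1+\varepsilon}$. Here $\varepsilon,C>0$ depend only on $p$ and $A$ \cite{CoF}.

4) If $1\le a<b<\infty$ and $g\ge0$, then the dyadic Carleson embedding holds:
\begin{equation}\label{carl}
\sum_{J\in\cF}|J|\av{g^a}_J^{b/a}\le C_{a,b}\,\Pi_1(\cF)\int_\Gm g^b .
\end{equation}

5) (Auerbach's lemma.) A finite-dimensional space with norm $\nu$ has a basis $e_i$, with dual basis $\xi_i$, such that $\nu(e_i)=\nu^*(\xi_i)=1$. Here $\nu^*$ is the dual norm.

\subsection{On weights and their nodal arcs}

For norms $\nu,\nu_1$ on $\mathbb C^n$ put $[\nu:\nu_1]=\sup_{e\ne0}\nu(e)/\nu_1(e)$. Clearly
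\[
[\nu:\nu_2]\le[\nu:\nu_1][\nu_1:\nu_2],\qquad \nu_1^*\le[\nu:\nu_1]\,\nu^* .
\]
Expanding a vector in an Auerbach basis of $\nu$, we get
\begin{equation}\label{auer}
[\nu_1:\nu]\le\sum_{i=1}^n\nu_1(e_i),\qquad [\nu:\nu_1]\le\sum_{i=1}^n\nu_1^*(\xi_i).
\end{equation}

For a point $\tau$ let $\ro_\tau(e)=|\ro(\tau)e|$. If the entries of $\ro$ are in $L^p(\Gm)$ and $|G|>0$, we also put
\[
\ro_G(e)=\av{|\ro e|^p}_G^{1/p},\qquad
\om_G(\tau)=[\ro_G:\ro_\tau],\qquad v_G(\tau)=[\ro_\tau:\ro_G].
\]
For $n=1$ all the brackets are ordinary quotients. We always have
\begin{equation}\label{always}
\av{v_G^p}_G\le n^p,\qquad [\ro_G:\ro_{G'}]\le\av{\om_G}_{G'} .
\end{equation}
The first inequality follows from \eqref{auer}. For the second, average $\om_G\ge\ro_G(e)/|\ro e|$ over $G'$ and use Jensen's inequality.

\begin{definition}
We write $\ro\in\mathbf A(\Gm)$ if the entries of $\ro$ are in $L^p(\Gm)$ and $\av{\om_B}_B\le C$ for all portions $B$. For $K,h\ge2$ the family of \emph{nodal arcs} of such a weight is
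\[
\cN=\cN(K,h)=\big\{J\in\cD:\ \av{\min\{\om_J^{p'},h\}}_J>K\big\}.
\]
\end{definition}

For $n=1$, the condition $\ro\in\mathbf A(\Gm)$ means $|\ro|^p\in A_{p+1}(\Gm)$.

\begin{lemma}\label{A}
Let $\Gm$ be a Carleson curve and let the entries of $\ro$ be in $L^p(\Gm)$.

i) If $\ro\in\mathbf A(\Gm)$, $G,G'\subset\Gm(t,r)$ and $|G|,|G'|\ge cr$, then
$[\ro_G:\ro_{G'}]\le\av{\om_G}_{G'}\le C(c)$.

ii) If $\ro\in\mathbf A(\Gm)$, there is $p_1>p$ such that $\av{v_I^{p_1}}_I\le C$ for all $I\in\cD$.

iii) $\ro\in\mathbf A(\Gm)$ if and only if $\sup_I\av{\om_I}_I<\infty$ and $\sup_{I\sim J}[\ro_I:\ro_J]<\infty$.
\end{lemma}

\begin{proof}
i) With $B=\Gm(t,r)$ we have $\om_G\le(|B|/|G|)^{1/p}\om_B$ and $\av{\om_B}_{G'}\le(|B|/|G'|)\av{\om_B}_B$.

ii) Let $w=|\ro e|^p$, $e\ne0$. By i), for every arc $G$,
\[
\av w_G^{1/p}\av{w^{-1/p}}_G\le\av{\om_G}_G\le C .
\]
By fact 3), $\av{|\ro e|^{p_1}}_I^{1/p_1}\le C\ro_I(e)$ with $p_1>p$ and $C$ independent of $e$. Now use \eqref{auer} with $\nu=\ro_I$.

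iii) The necessity follows from i). Conversely, let $B=\Gm(t,r)$, $r\le\ell$, and take $I\ni t$ with $r/2<|I|\le r$. The neighbours of $I$ cover $B$, and their norms $\ro_J$ are comparable. So $\ro_B\le C\ro_J$ for each $J\sim I$, and
$\int_B\om_B\le C\sum_{J\sim I}\int_J\om_J\le C|B|$.
\end{proof}

\begin{lemma}\label{vector}
Let $\nu$ be a norm, $F\ge0$, and let $[\nu:\ro_\tau]F(\tau)$ be integrable. There is an integrable $f$ with $|\ro f|=F$ and
\[
\nu\Big(\int_\Gm f\Big)\ge\frac1n\int_\Gm[\nu:\ro_\tau]F(\tau)\,d\mu(\tau).
\]
\end{lemma}

\begin{proof}
By \eqref{auer} there is a row vector $\xi$ with $\nu^*(\xi)=1$ for which $\int\ro_\tau^*(\xi)F$ is at least the right-hand side. Put $u=\xi\ro^{-1}$, so that $|u(\tau)|=\ro_\tau^*(\xi)$. Let $f=F\ro^{-1}\bar u^{\top}/|u|$. Then $|\ro f|=F$ and $\xi f=|u|F$. Integrability follows from $\nu(f(\tau))\le[\nu:\ro_\tau]F(\tau)$.
\end{proof}

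\section{Averaging operators and necessary conditions}\label{nec}

In this section $S_\Gm$ is assumed to be bounded in $\cL^{p,\lb}(\Gm,\ro)$. Nothing else is assumed about $\Gm$ or $\ro$.

\subsection{Reduction to averaging operators}

\begin{lemma}\label{avg}
Let $G_j\subset\Gm(z_j,r_j)$ be finitely many disjoint measurable sets. Then for integrable $f$
\[
\Big\|\sum_j\frac{\chi_{G_j}}{r_j}\int_{G_j}f\,d\mu\Big\|\le2\pi\|S_\Gm\|\,\|f\| .
\]
\end{lemma}

\begin{proof}
The operator $U=\sum\chi_{G_j}S_\Gm\chi_{G_j}$ is the mean of the operators $\epsilon S_\Gm\epsilon$ over all the functions $\epsilon=\sum\pm\chi_{G_j}$. So its norm is at most $\|S_\Gm\|$. The function $b(\tau)=\sum\chi_{G_j}(\tau)(\tau-z_j)/r_j$ satisfies $|b|\le1$, and
\[
U(bg)-bUg=\frac1\pi\sum_j\frac{\chi_{G_j}}{r_j}\int_{G_j}g(\tau)\,d\tau .
\]
Take $g=f\,\overline{t'}$, where $t'$ is the unit tangent.
\end{proof}

\begin{lemma}\label{muck}
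$\Gm$ is a Carleson curve and $\ro\in\mathbf A(\Gm)$. Moreover, if $G$ is a portion or a dyadic arc and $F\ge0$, then
\begin{equation}\label{test}
\av{\om_GF}_G\le C|G|^{-\theta}\|F\|_{p,\lb}.
\end{equation}
\end{lemma}

\begin{proof}
For large $k$ the set $G_0$ of points $t$ with $\|\ro(t)\|\le k$ and $\sup_r|\Gm(t,r)|/r\le k$ has positive length. A portion of radius $r$ meeting $G_0$ has length at most $\min\{2kr,\ell\}$. Hence $\|e\chi_{G_0}\|<\infty$ for every $e\in\mathbb C^n$.

Averaging this function over $\Gm$, we see from Lemma \ref{avg} that the constants belong to the space. In particular, the entries of $\ro$ are in $L^p$. Averaging $e\chi_B$ over $B=\Gm(t,r)$ now gives $|B|\le2\pi\|S_\Gm\|r$.

A portion or dyadic arc $G$ lies, up to a null set, in a portion of radius $r$ with $r\le|G|\le Cr$. Therefore
\begin{equation}\label{lower}
\|e\chi_G\|\ge c|G|^\theta\ro_G(e).
\end{equation}
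Apply Lemma \ref{avg} to the function given by Lemma \ref{vector} for $\nu=\ro_G$ and $F\chi_G$. With \eqref{lower}, this proves \eqref{test} when $\om_GF$ is integrable on $G$. The general case follows by monotone convergence. Finally, $F=\chi_G$ and \eqref{dyadic} give $\ro\in\mathbf A(\Gm)$.
\end{proof}

\subsection{Zygmund type conditions}

\begin{lemma}\label{zyg}
For every $\lb$-packed family $\cF$ and every $I$,
\[
\sum_{J\in\cF,\,J\subseteq I}[\ro_I:\ro_J]\,|J|^{1-\theta}\le C\,\Pi_\lb(\cF)^{1/p}|I|^{1-\theta}.
\]
\end{lemma}

\begin{proof}
We may take $\cF$ finite, non-empty and contained in $I$. Let $F=\sum_{J\in\cF}|J|^{-\theta}\chi_J$. At each point the non-zero terms are distinct members of a geometric progression. So $F^p\le C\sum|J|^{\lb-1}\chi_J$, and
\[
\int_QF^p\le C\sum_{J\in\cF,\,J\subseteq Q}|J|^\lb+C|Q|\sum_{J\supset Q}|J|^{\lb-1}
\le C\,\Pi_\lb(\cF)|Q|^\lb .
\]
Use \eqref{test} for $G=I$, together with $\int_J\om_I\ge|J|\,[\ro_I:\ro_J]$.
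\end{proof}

\begin{lemma}\label{ind}
There is $\varepsilon>0$ such that for all $J\subseteq I$
\[
[\ro_J:\ro_I]\le C\Big(\frac{|I|}{|J|}\Big)^{\theta-\varepsilon},\qquad
[\ro_I:\ro_J]\le C\Big(\frac{|I|}{|J|}\Big)^{1-\theta-\varepsilon}.
\]
\end{lemma}

\begin{proof}
\emph{The first inequality.} Fix $e$, put $z=t_J$ and $N(r)=\|e\chi_{\Gm(z,r)}\|$. For $r<R\le\frac12\operatorname{diam}\Gm$ let
\[
H=\Gm(z,R)\setminus\Gm(z,r),\qquad
f(\tau)=e\,\chi_H(\tau)\frac{\tau-z}{|\tau-z|}\,\overline{t'} .
\]
If $t\in\Gm(z,r)$ and $\tau\in H$, then $\operatorname{Re}\frac{\tau-z}{\tau-t}\ge\frac12$. Also $\int_H|\tau-z|^{-1}d\mu\ge\ln(R/r)$, since the $1$-Lipschitz function $|t(s)-z|$ takes all values between $r$ and $R$. Thus on $\Gm(z,r)$ the function $S_\Gm f$ equals $e$ times a scalar of modulus at least $\frac1{2\pi}\ln(R/r)$. Hence
\[
N(r)\ln(R/r)\le2\pi\|S_\Gm\|N(R).
\]
So $N(r)\le N(R)/2$ for a fixed large ratio $R/r$. By iteration and monotonicity, $N(r)\le C(r/R)^\varepsilon N(R)$ for $0<r\le R\le\ell$.

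Let $B=\Gm(z,R)$. The set $G=\{\tau\in B:|\ro(\tau)e|\le2\ro_B(e)\}$ has length at least $|B|/2$. Averaging $e\chi_G$ over $B$ gives
\[
N(R)\le C\|e\chi_G\|\le CR^\theta\ro_B(e).
\]
Take $r=|J|$ and $R=|I|$. Then $N(r)\ge c|J|^\theta\ro_J(e)$ by \eqref{lower}, and $\ro_B\le C\ro_I$ by Lemma \ref{A}. The inequality follows.

\emph{The second inequality.} Let $I=I_0\supset\dots\supset I_m=J$ be the chain of consecutive dyadic arcs. Put $c_{ij}=2^{-(j-i)(1-\theta)}[\ro_{I_i}:\ro_{I_j}]$, so that $c_{il}\le c_{ij}c_{jl}$. A family of $k$ arcs has $\Pi_\lb\le k$. Hence, by Lemma \ref{zyg},
\[
\sum_{j=i+1}^{i+k}c_{ij}\le Ck^{1/p},\qquad i+k\le m .
\]
Fix $k$ with $Ck^{1/p}\le k/2$. For each $i\le m-k$ there is $j\in(i,i+k]$ with $c_{ij}\le1/2$. For $m-i<k$ the numbers $c_{im}$ are bounded, by the same estimate. Therefore $c_{0m}\le C2^{-m/k}$.
\end{proof}

\subsection{Packing of the nodal arcs}

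\begin{theorem}\label{packing}
There is $K\ge2$ such that $\cN(K,h)$ is $\lb$-packed for every $h\ge2$.
\end{theorem}

\begin{proof}
In this proof $C$ and $c$ do not depend on $K$ or $h$. Choose an integer $L\ge1$ with $2h\,2^{-L(1-\lb)}\le1/h$. Split $\cN(K,h)$ into $L$ classes according to the generation modulo $L$. We show that each class has $\Pi_\lb\le h$ if $K$ is large.

Suppose that some class does not. Take a finite subfamily $\cF$ of it with $\Pi_\lb(\cF)>h$ and with the fewest elements. Removing one arc changes $\Pi_\lb$ by at most $1$. By minimality, all the arcs of $\cF$ lie in some $Q$, and
\[
\sum_{J\in\cF}|J|^\lb>h|Q|^\lb,\qquad \Pi_\lb(\cF)\le2h .
\]
For $J\in\cF$ let $G_J$ be $J$ with all smaller arcs of $\cF$ removed. The sets $G_J$ are disjoint. The removed arcs have length at most $2^{-L}|J|$, so
\[
|J\setminus G_J|\le(2^{-L}|J|)^{1-\lb}\,2h|J|^\lb\le|J|/h .
\]
Put
\[
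u_J=\chi_{G_J}\min\{\om_J^{p'},h\},\quad m_J=\int u_J,\quad
F_J=\Big(\frac{|J|^\lb u_J}{m_J}\Big)^{1/p},\quad F=\sum_{J\in\cF}F_J .
\]
As $J$ is nodal, $m_J\ge(K-1)|J|\ge|J|$. Thus $\int F_J^p=|J|^\lb$ and $F_J^p\le h|J|^{\lb-1}$.

For any $I$, the arcs $J\subseteq I$ contribute at most $2h|I|^\lb$ to $\int_IF^p$. The larger arcs contribute at most $h|I|^\lb$, because the $G_J$ are disjoint. So $\|F\|_{p,\lb}^p\le Ch$.

Each $\om_JF_J$ is integrable by Lemma \ref{A}, and
\[
\int\om_JF_J\ge\int u_J^{1/p'}F_J=|J|^{\lb/p}m_J^{1/p'}\ge(K-1)^{1/p'}|J|^{1-\theta}.
\]
Lemma \ref{vector} gives $f_J$ with $|\ro f_J|=F_J$ such that $e_J=|J|^{-1}\int f_J$ satisfies
\[
\ro_J(e_J)\ge n^{-1}(K-1)^{1/p'}|J|^{-\theta}.
\]
Since $|G_J|\ge|J|/2$, Lemma \ref{A}\,i) yields $\int_{G_J}|\ro e_J|^p\ge c(K-1)^{p-1}|J|^\lb$. Now apply Lemma \ref{avg} to $\sum f_J$, with the sets $G_J$ and the radii $|J|$:
\[
c(K-1)^{p-1}h\le\frac1{|Q|^\lb}\sum_{J\in\cF}\int_{G_J}|\ro e_J|^p\le C\|F\|_{p,\lb}^p\le Ch .
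\]
The factor $h$ cancels. So this is impossible once $K$ exceeds a constant independent of $h$.
\end{proof}

\section{Estimates between nodal arcs}\label{between}

Here $\Gm$ is a Carleson curve and $\ro\in\mathbf A(\Gm)$. By Lemma \ref{A} we can fix $D\ge(2n)^{p'}$ such that $[\ro_{I'}:\ro_I]^{p'}\le D$ whenever $I'$ is the parent of $I$. We fix $K\ge2$ and
\begin{equation}\label{h}
h\ge2^{8D^2K}.
\end{equation}
From now on constants may depend on $K$ and $h$.

For $P\in\cD$ let $\cN_P$ be the family of maximal nodal arcs strictly contained in $P$, and let $P^\circ=P\setminus\bigcup\cN_P$. Let $\cT(P)$ consist of the arcs $I\subseteq P$ not contained in any arc of $\cN_P$. No arc of $\cT(P)$, except possibly $P$, is nodal. Put
\[
\cR(Q)=\{Q\}\cup\{P\in\cN:P\subset Q\}.
\]
The families $\cT(P)$, $P\in\cR(Q)$, partition the dyadic subarcs of $Q$. Define
\[
\psi_P=\sup_{I\in\cT(P)}[\ro_P:\ro_I]\,\chi_I .
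\]
Then
\begin{equation}\label{psi}
\om_P\le\psi_P\ \text{ a.e. on }P^\circ,\qquad
[\ro_P:\ro_{P'}]\le C\psi_P\ \text{ on }P'\in\cN_P .
\end{equation}
The first inequality holds because, for almost all $\tau$, $\ro_I(e)\to\ro_\tau(e)$ for all $e$ as $I$ shrinks to $\tau$. The second holds because the parent of $P'$ is in $\cT(P)$.

\begin{lemma}\label{gehring}
There is $q>p'$ such that $\av{\psi_P^q}_P\le C$ for all $P\in\cD$.
\end{lemma}

\begin{proof}
Fix $\xi$ with $\ro_P^*(\xi)=1$, and put $u(I)=\ro_I^*(\xi)^{p'}$, $u(\tau)=\ro_\tau^*(\xi)^{p'}$. Then
\[
u(\tau)\le\om_I(\tau)^{p'}u(I),\qquad u(I)\le v_I(\tau)^{p'}u(\tau),\qquad u(I)\le Du(I'),
\]
where $I'$ is the parent of $I$. By \eqref{always}, $v_I\le2n$ on at least half of $I$, and there $u(I)\le Du(\tau)$.

Let $U_k$ be the maximum of $u(I)\chi_I$ over the arcs $I\in\cT(P)$ with $|I|\ge2^{-k}|P|$. Put $\Omega_x=\{U_k>x\}$ and $g(x)=|\Omega_x|$. Let $x\ge1$. The set $\Omega_x$ is the disjoint union of the maximal such arcs with $u(I)>x$. These differ from $P$, so they are not nodal and satisfy $u(I)\le Dx$. For $y\ge x$, the same decomposition of $\Omega_y$ gives
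\[
g(y)\le2\,|\{\tau\in\Omega_x:Du(\tau)>y\}| .
\]
Summing over the maximal arcs $I$ of $\Omega_x$, we get
\[
\int_x^{hx}g(y)\,dy\le2\int_{\Omega_x}\min\{Du,hx\}
\le2D^2x\sum_I\int_I\min\{\om_I^{p'},h\}\le Ax\,g(x),
\]
where $A=2D^2K$.

Let $\eta=1/(4A)$. By \eqref{h}, $h^\eta\ge2$, so $\int_{y/h}^yx^{\eta-1}dx\ge2Ay^\eta$. Multiply the last display by $x^{\eta-1}$ and integrate over $x\ge1$:
\[
2A\int_h^\infty y^\eta g(y)\,dy\le A\int_1^\infty y^\eta g(y)\,dy .
\]
Both integrals are finite, since $U_k$ is bounded. Hence $\int_h^\infty y^\eta g\,dy\le\int_1^hy^\eta g\,dy$, and
\[
\int_PU_k^{1+\eta}=(1+\eta)\int_0^\infty y^\eta g(y)\,dy\le2h^{1+\eta}|P| .
\]
Let $k\to\infty$. By \eqref{auer}, $\psi_P$ is at most the sum of $n$ functions of the form $\lim_kU_k^{1/p'}$. So we may take $q=p'(1+\eta)$.
\end{proof}

We now impose two conditions on the nodal arcs: for all $I\in\cD$,
\begin{align}
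\sum_{J\in\cN,\,J\subseteq I}[\ro_I:\ro_J]\,|J|^{1-\theta}&\le C|I|^{1-\theta},\label{Z2}\\
\sum_{J\in\cN,\,J\subseteq I}|J|^\lb&\le C|I|^\lb.\label{P}
\end{align}

\begin{theorem}\label{embed}
Assume \eqref{Z2} and \eqref{P}. Let $F\ge0$, $\|F\|_{p,\lb}\le1$, and put $a_J=\av{\om_JF}_J$. Then for every $Q$ and every $1$-packed family $\cF$
\[
a_Q\le C|Q|^{-\theta},\qquad
\sum_{J\in\cF,\,J\subseteq Q}|J|\,a_J^p\le C\,\Pi_1(\cF)|Q|^\lb .
\]
\end{theorem}

\begin{proof}
By \eqref{P}, the nodal arcs have finite total length. So almost every point lies in finitely many of them, and the sets $P^\circ$, $P\in\cR(Q)$, cover almost all of $Q$. By \eqref{psi}, H\"older's inequality and Lemma \ref{gehring},
\[
\int_{P^\circ}\om_QF\le[\ro_Q:\ro_P]\int_P\psi_PF\le C[\ro_Q:\ro_P]\,|P|^{1/p'+\lb/p}.
\]
Summing by \eqref{Z2} gives the first estimate.

For $P\in\cR(Q)$ put
\[
F_P=F\chi_{P^\circ}+\sum_{P'\in\cN_P}a_{P'}\chi_{P'} .
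\]
The first estimate and \eqref{P} give
\[
\int F_P^p\le|P|^\lb+C\sum_{P'\in\cN_P}|P'|^\lb\le C|P|^\lb .
\]
Let $J\in\cT(P)$. Then $\cN_J$ consists of the arcs of $\cN_P$ meeting $J$, and $J^\circ=J\cap P^\circ$. By \eqref{psi} and Lemma \ref{gehring}, both applied to $J$,
\[
a_J\le\frac1{|J|}\Big(\int_{J^\circ}\om_JF+\sum_{P'\in\cN_J}[\ro_J:\ro_{P'}]\,|P'|\,a_{P'}\Big)
\le C\av{\psi_JF_P}_J\le C\av{F_P^{q'}}_J^{1/q'} .
\]
Since $q'<p$, \eqref{carl} yields
\[
\sum_{J\in\cF\cap\cT(P)}|J|\,a_J^p\le C\,\Pi_1(\cF)|P|^\lb .
\]
Sum over $P\in\cR(Q)$, using \eqref{P} once more.
\end{proof}

\section{A pointwise estimate along Carleson curves}\label{pointwise}

\begin{lemma}\label{sparse}
Let $\Gm$ be a Carleson curve and let $f:\Gm\to\mathbb C^n$ be integrable. There is $\cS\subset\cD$ with $\Pi_1(\cS)\le2$ such that for almost all $t$ and every norm $\nu$
\[
\nu\big(S_\Gm f(t)\big)\le C\sum_{I\in\cS}\frac{\chi_I(t)}{|I|}\int_{\widehat I}\nu(f(\tau))\,d\mu(\tau).
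\]
The constant depends only on $\Gm$ and $n$.
\end{lemma}

\begin{proof}
Let $T$ be the operator \eqref{T}. If $t\in J$ and $z$ lies in the parent of $J$, then
\begin{equation}\label{tail}
|S_\Gm(g\chi_{\Gm\setminus\widehat J})(t)|\le C\,Tg(z).
\end{equation}
Indeed, $B=\Gm(z,4|J|)$ contains $\widehat J$. On $B\setminus\widehat J$ we have $|\tau-t|\ge|J|$. Outside $B$ we have $|\frac1{\tau-t}-\frac1{\tau-z}|\le4|J|\,|\tau-z|^{-2}$. Summation over dyadic annuli gives \eqref{tail}.

Fix $I$. The scalar functions $(\xi f)\chi_{\widehat I}$, where $\xi$ runs over the row vectors, form a subspace $V\subset L^1(\Gm)$ of dimension at most $n$. If $g_i$ is an Auerbach basis of $V$, then $Tg\le\|g\|_{L^1}\sum_iTg_i$ for all $g\in V$. By the weak type inequality, there is $C_0=C_0(\Gm,n)$ such that
\[
\Omega=\Big\{t\in I:\sum_iTg_i(t)>C_0/|I|\Big\}
\]
has length at most $|I|/4$.

Let $\cS_I$ be the family of maximal arcs $J\subset I$ with $|J\cap\Omega|>|J|/2$. They cover almost all of $\Omega$, and their total length is at most $|I|/2$. The parent of each of them contains a point $z\in I\setminus\Omega$. Use $|S_\Gm g|\le Tg$ outside these arcs and \eqref{tail} on them. For almost all $t\in I$ and all $\xi$ we obtain
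\[
|S_\Gm(\xi f\chi_{\widehat I})(t)|\le\frac C{|I|}\int_{\widehat I}|\xi f|
+\sum_{J\in\cS_I}\chi_J(t)\,|S_\Gm(\xi f\chi_{\widehat J})(t)| .
\]

Iterate, starting from $I=\Gm$, and let $\cS$ consist of all the arcs which appear. Then $\Pi_1(\cS)\le2$, so the process stops for almost every $t$. The exceptional set does not depend on $\xi$. It remains to choose $\xi$ with $\nu^*(\xi)=1$ and $\xi S_\Gm f(t)=\nu(S_\Gm f(t))$.
\end{proof}

\section{The boundedness criterion}\label{criterion}

\begin{theorem}\label{main}
Let $1<p<\infty$, $0\le\lb<1$, let $\Gm$ be a simple rectifiable curve, and let $\ro$ be an $n\times n$ matrix weight.

I) The operator $S_\Gm$ is bounded in $\cL^{p,\lb}(\Gm,\ro)$ if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] $\Gm$ is a Carleson curve and $\ro\in\mathbf A(\Gm)$;
\item[(b)] $\displaystyle\sum_{J\supseteq I}[\ro_I:\ro_J]\,|J|^{-\theta}\le C|I|^{-\theta}$ for all $I\in\cD$;
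\item[(c)] there is $K\ge2$ such that, for every $h\ge2$, the family $\cN(K,h)$ satisfies \eqref{Z2} and \eqref{P}, with constants depending on $h$.
\end{enumerate}

II) It is enough to verify (c) for one pair $K,h$ satisfying \eqref{h}. If $S_\Gm$ is bounded, then $\cL^{p,\lb}(\Gm,\ro)\subset L^1$, so that $S_\Gm$ acts on the whole space as a principal value integral.
\end{theorem}

\begin{proof}
\emph{``Only if'' part.} Condition (a) is Lemma \ref{muck}, and (b) follows from the first inequality of Lemma \ref{ind}. Theorem \ref{packing} gives \eqref{P}. Then Lemma \ref{zyg} gives \eqref{Z2}.

\emph{``If'' part and II).} Assume (a), (b), and \eqref{Z2}, \eqref{P} for one pair satisfying \eqref{h}. Let $\|f\|\le1$, $F=|\ro f|$ and $a_J=\av{\om_JF}_J$. Since $\ro_\Gm(f(\tau))\le\om_\Gm(\tau)F(\tau)$, Theorem \ref{embed} shows that $f$ is integrable.

Apply Lemma \ref{sparse} with $\nu=\ro_t$. For $\tau\in J$ and $J\sim I$ we have
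\[
\ro_t(f(\tau))\le v_I(t)\,[\ro_I:\ro_J]\,\om_J(\tau)F(\tau),
\]
and the bracket is bounded by Lemma \ref{A}. Thus
\begin{equation}\label{dom}
|\ro S_\Gm f|\le C\sum_{I\in\cS}b_Iv_I\chi_I,\qquad b_I=\sum_{J\sim I}a_J\le C|I|^{-\theta}.
\end{equation}
By \eqref{dyadic}, it suffices to bound the $L^p(Q)$-norm of this sum by $C|Q|^{\lb/p}$ for each $Q$.

Consider first the arcs $I\supsetneq Q$. Here $v_I\le v_Q[\ro_Q:\ro_I]$. By (b), their contribution to \eqref{dom} is at most $C|Q|^{-\theta}v_Q$. By \eqref{always}, its norm is at most $C|Q|^{1/p-\theta}=C|Q|^{\lb/p}$.

Now consider the family $\cS(Q)$ of the arcs $I\in\cS$ contained in $Q$. Let $g\ge0$ and $\int g^{p'}=1$. By Lemma \ref{A}\,ii), H\"older's inequality and \eqref{carl}, which applies since $p_1'<p'$,
\[
\sum_{I\in\cS(Q)}b_I\int_Iv_Ig\le C\sum_{I\in\cS(Q)}|I|\,b_I\av{g^{p_1'}}_I^{1/p_1'}
\le C\Big(\sum_{I\in\cS(Q)}|I|\,b_I^p\Big)^{1/p}.
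\]
Let $\cF$ consist of all neighbours of the arcs of $\cS$. A neighbour of a subarc of any $P$ lies in a neighbour of $P$, and the number of neighbours is bounded. Hence $\Pi_1(\cF)\le C$. For the same reason, and by Theorem \ref{embed},
\[
\sum_{I\in\cS(Q)}|I|\,b_I^p\le C\sum_{Q'\sim Q}\ \sum_{J\in\cF,\,J\subseteq Q'}|J|\,a_J^p\le C|Q|^\lb .
\]
Taking the supremum over $g$ completes the proof.
\end{proof}

\section{Radial type weights}\label{appl}

\subsection{Sets of nodes}

Let $\Gm$ be a Carleson curve, let $E\subset\Gm$ be closed and non-empty, and put $\delta(t)=\dist(t,E)$. The \emph{Assouad dimension} $d$ of $E$ is the infimum of those $\gamma$ for which the part of $E$ in any disc of radius $R$ can be covered by $C(R/r)^\gamma$ discs of any radius $r<R$. We assume $d<1$. Put
\[
\cE=\{I\in\cD:\dist(I,E)\le|I|\},\qquad R_G=|G|+\dist(G,E).
\]
The parent of an arc of $\cE$ is in $\cE$. A disc meets boundedly many dyadic arcs of length comparable to its radius. So $d$ is also the infimum of those $\gamma$ for which
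\begin{equation}\label{count}
\#\{J\in\cE:J\subseteq I,\ |J|=2^{-k}|I|\}\le C2^{k\gamma}\qquad\text{for all }I,\ k\ge0 .
\end{equation}

We need two consequences. First, for $\gamma>d$ the set where $\delta\le2^{-k}|I|$ occupies at most the fraction $C2^{-k(1-\gamma)}$ of $I$. Hence for dyadic arcs and portions $G$
\begin{equation}\label{aik}
\av{\delta^{-b}}_G\le CR_G^{-b},\qquad0\le b<1-d .
\end{equation}
Second, for $\gamma>0$,
\begin{equation}\label{pack}
\cE\text{ is $\gamma$-packed}\quad\Longleftrightarrow\quad d<\gamma .
\end{equation}
The implication from right to left follows from \eqref{count}. For the converse, let $\Sigma_k$ be the sum of $|J|^\gamma$ over $J\in\cE$ with $J\subseteq I$ and $|J|\le2^{-k}|I|$. The packing condition on the arcs of $\cE$ of length $2^{-k}|I|$ gives $\Sigma_k\le C(\Sigma_k-\Sigma_{k+1})$. So $\Sigma_k\le C(1-1/C)^k|I|^\gamma$, and \eqref{count} holds with an exponent less than $\gamma$.

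\begin{lemma}\label{suff}
Let $\kappa$ be as in \eqref{range}, and let $\kappa<\alpha\le0\le\beta<\kappa+1-d$. Suppose that for $t,\tau\notin E$
\begin{equation}\label{two}
\|\ro(t)\ro^{-1}(\tau)\|\le C\Big(\frac{\delta(t)}R\Big)^\alpha\Big(\frac R{\delta(\tau)}\Big)^\beta,
\qquad R=\max\{\delta(t),\delta(\tau),|t-\tau|\}.
\end{equation}
Then $S_\Gm$ is bounded in $\cL^{p,\lb}(\Gm,\ro)$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{two} is $[\ro_t:\ro_\tau]$, and the right-hand side does not decrease with $R$. Also $-\alpha p<1-d$ and $\beta<1-d$. By \eqref{aik}, the entries of $\ro$ are in $L^p$, and for dyadic arcs or portions $G\subseteq H$
\[
\om_G(\tau)\le C(R_G/R_H)^\alpha(R_H/\delta(\tau))^\beta,\qquad\tau\in H .
\]
With $G=H$, this and \eqref{aik} give (a). For $J\subseteq I$ we have $R_I/R_J\le|I|/|J|$. So \eqref{always} and \eqref{aik} yield
\[
[\ro_J:\ro_I]\le C(|I|/|J|)^{-\alpha},\qquad[\ro_I:\ro_J]\le C(|I|/|J|)^\beta .
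\]
Since $-\alpha<\theta$, condition (b) holds.

If $d\ge\lb$, then $\beta p'<1-d$. So $\av{\om_I^{p'}}_I\le C$, and there are no nodal arcs for large $K$.

Let $d<\lb$. For $I\notin\cE$ we have $\om_I\le C$ on $I$. So $\cN(K,h)\subset\cE$ for large $K$ and all $h$. Both $\lb$ and $1-\theta-\beta$ exceed $d$. Thus \eqref{pack} gives \eqref{P} and \eqref{Z2}.
\end{proof}

\subsection{The case of finitely many nodes}

For a continuous invertible matrix function $\vi$ on $(0,\ell]$ put
\begin{align*}
m(\vi)&=\sup\{\alpha:\ \|\vi(x)\vi^{-1}(y)\|\le C_\alpha(x/y)^\alpha\text{ for }x\le y\},\\
M(\vi)&=\inf\{\beta:\ \|\vi(y)\vi^{-1}(x)\|\le C_\beta(y/x)^\beta\text{ for }x\le y\}.
\end{align*}
For positive scalar functions, $m(\vi)>-\infty$ defines the class $\widetilde W$ of \cite{S1}, and $m,M$ are the Matuszewska--Orlicz indices. For $\vi(x)=x^A$ they are the least and the greatest real parts of the eigenvalues of the matrix $A$.

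\begin{theorem}\label{finite}
Let $\Gm$ be a simple rectifiable curve and $t_1,\dots,t_N$ distinct points of it. Let $\ro$ and $\ro^{-1}$ be bounded outside every neighbourhood of these points. Suppose that $|\ro(t)e|\asymp|\vi_k(|t-t_k|)e|$ near $t_k$, uniformly in $e$, where $m(\vi_k)>-\infty$. Then $S_\Gm$ is bounded in $\cL^{p,\lb}(\Gm,\ro)$ if and only if $\Gm$ is a Carleson curve and \eqref{index} holds. This applies to all weights \eqref{radial} with $\vi_k\in\widetilde W$.
\end{theorem}

\begin{proof}
\emph{``If'' part.} Take $E=\{t_1,\dots,t_N\}$, so that $d=0$ and $\kappa=-\theta$. Choose $-\theta<\alpha\le0\le\beta<1-\theta$ with $\alpha<m(\vi_k)$ and $M(\vi_k)<\beta$ for all $k$. If $R$ in \eqref{two} is small, then $t$ and $\tau$ are near the same node, and \eqref{two} follows from the definition of the indices. Otherwise it follows from $\|\ro\|\le C\delta^\alpha$ and $\|\ro^{-1}\|\le C\delta^{-\beta}$. Apply Lemma \ref{suff}.

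\emph{``Only if'' part.} Condition (a) holds by Theorem \ref{main}. For small $r$ let $I_r\ni t_k$ be the dyadic arc with $r/2<|I_r|\le r$. The sets
\[
G=\Gm(t_k,r)\setminus\Gm(t_k,r/2),\qquad G'=\Gm(t_k,2r)\setminus\Gm(t_k,r)
\]
have length at least $r/2$. Since $m(\vi_k)>-\infty$, we have $c\ro_G(e)\le|\vi_k(r)e|\le C\ro_{G'}(e)$. By Lemma \ref{A}\,i), $|\vi_k(r)e|\asymp\ro_{I_r}(e)$. Now Lemma \ref{ind} gives $m(\vi_k)\ge-\theta+\varepsilon$ and $M(\vi_k)\le1-\theta-\varepsilon$.
\end{proof}

\subsection{The case of distance weights}

\begin{theorem}\label{distance}
Let $\Gm$ be a simple rectifiable curve and $E\subset\Gm$ a non-empty closed set of Assouad dimension $d<1$. The operator $S_\Gm$ is bounded in $\cL^{p,\lb}(\Gm,\dist(\cdot,E)^\alpha)$ if and only if $\Gm$ is a Carleson curve and \eqref{range} holds.
\end{theorem}

\begin{proof}
\emph{``If'' part.} The interval \eqref{range} contains $0$. So Lemma \ref{suff} applies with the exponents $\min\{\alpha,0\}$ and $\max\{\alpha,0\}$.

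\emph{``Only if'' part.} Conditions (a)--(c) hold. Let $I\in\cE$. Then $\delta\le2|I|$ on $I$ and, by \eqref{count}, $\delta\ge c|I|$ on at least half of $I$. By Lemma \ref{A}\,i), $\ro_I\asymp|I|^\alpha$. Lemma \ref{ind}, applied to the arcs containing a point of $E$, gives $-\theta<\alpha<1-\theta$.

Let $\alpha<0$. On each arc counted in \eqref{count} we have $v_I\ge c2^{-k\alpha}$. By Lemma \ref{A}\,ii), there are at most $C2^{k(1+\alpha p_1)}$ such arcs. So $d\le1+\alpha p_1<1+\alpha p$. Together with $\alpha>-\theta$, this gives $\alpha>\kappa$.

Let $\alpha>0$. Take $K$ from (c) and $h$ satisfying \eqref{h}, and put
\[
\gamma=\max\{1-\alpha p',\ 1-\theta-\alpha\}>0 .
\]
Let $P\in\cE$. On an arc $J\in\cE\cap\cT(P)$ of length $2^{-k}|P|$ we have $\psi_P\ge c2^{k\alpha}$. By Lemma \ref{gehring}, there are at most $C2^{k(1-\alpha q)}$ such arcs. As $\gamma>1-\alpha q$,
\[
\sum_{J\in\cE\cap\cT(P)}|J|^\gamma\le C|P|^\gamma .
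\]
For $Q\in\cE$, condition \eqref{Z2} gives
\[
\sum_{P\in\cR(Q)\cap\cE}\Big(\frac{|P|}{|Q|}\Big)^\gamma
\le\sum_{P\in\cR(Q)\cap\cE}\Big(\frac{|P|}{|Q|}\Big)^{1-\theta-\alpha}\le C .
\]
An arc outside $\cE$ contains no arc of $\cE$. So the last two displays show that $\cE$ is $\gamma$-packed. By \eqref{pack}, $d<\gamma$, which is the inequality $\alpha<\kappa+1-d$.
\end{proof}

For $\lb=0$ this is the known range for Muckenhoupt distance weights \cite{DI}.

\subsection{On the arc-chord condition}

\begin{theorem}
Let $\Gm$ be a Carleson curve.

I) The operator $S_\Gm$ is bounded in $\cL^{p,\lb}(\Gm,\ro)$ if and only if the singular operator on $[0,\ell]$ is bounded in $\cL^{p,\lb}([0,\ell],\ro(t(\cdot)))$ and $[\ro_I:\ro_J]\le C$ for all neighbours $I\sim J$ on $\Gm$.

II) Let $\alpha\ne0$ and $t_0=t(s_0)$. For the weight $\ro(t(s))=|s-s_0|^\alpha$, the operator $S_\Gm$ is bounded if and only if $-\theta<\alpha<1-\theta$ and the arc-chord condition at $t_0$ holds, that is, $|s-s_0|\le C|t(s)-t_0|$.
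\end{theorem}

\begin{proof}
I) Conditions (b), (c) and the numbers $\av{\om_I}_I$ depend only on the function $\ro(t(s))$. Neighbours on $[0,\ell]$ remain neighbours on $\Gm$. Apply Lemma \ref{A}\,iii) and Theorem \ref{main} to both curves.

II) Under the arc-chord condition at $t_0$ the weight is equivalent to $|t-t_0|^\alpha$, and Theorem \ref{finite} applies. It remains to derive this condition from boundedness.

Let $r=|t(s)-t_0|>0$ and $|s-s_0|\ge2r$. Among the points $t(\sigma)$ with $\sigma$ between $s_0$ and $s$, consider the arcs $r/2\le|\sigma-s_0|\le r$ and $|\sigma-s|\le r$. Both lie in $\Gm(t_0,3r)$. By Lemma \ref{A}\,i), $r^\alpha\asymp|s-s_0|^\alpha$. Hence $|s-s_0|\le Cr$.
\end{proof}

\begin{remark}
A Carleson curve may violate the arc-chord condition at a point. In $[0,1]$, replace each segment $[r_k,2r_k]$, $r_k=2^{-k^2}$, by a triangular tooth of height $kr_k$. A disc of radius $r$ meets boundedly many teeth higher than $r$, and the other teeth have total length $O(r)$. So the curve is Carleson, while the arc from $0$ to $2r_k$ is longer than $2kr_k$. Thus the arc-chord condition can be dropped for weights depending on $|t-t_k|$. For weights depending on $|s-s_k|$ it cannot, contrary to the closing remark of the arXiv version of \cite{S1}.
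\end{remark}

\end{document}
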